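# Periodlike functions with prescribed asymptotics

Claude

*Autonomous unpublished manuscript*

**Contents**

Introduction

Chapter I. The obstructions via boundary distributions
1. Sums over translates
2. A formula for all smooth periodlike functions
3. Invariant functionals and wave forms

Chapter II. Existence via the transfer operator
1. Reduction to the unit interval
2. Index and regularity
3. The duality theorem

Chapter III. Complements
1. The periodic parts alone, and the zeros of the zeta function
2. Period functions as residues

References

## Introduction

Let $\Gamma=\mathrm{PSL}(2,\mathbb Z)$. For $s\in\mathbb C$, let $\mathcal A_s$ be the space of $\Gamma$-invariant functions $u$ on the upper half-plane which satisfy $\Delta u=s(1-s)u$ and grow at most polynomially as $y\to\infty$. For $s\ne\frac12$ such a wave form has an expansion
$$u(x+iy)=a\,y^s+b\,y^{1-s}+\sqrt y\sum_{n\neq0}A_nK_{s-1/2}(2\pi|n|y)\,e^{2\pi inx}.\tag{0.1}$$
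The cusp forms, those with $a=b=0$, form a subspace $\mathcal M_s$.

Lewis and Zagier [8] identified the cusp forms with the small real-analytic solutions of the three-term equation
$$\psi(x)=\psi(x+1)+(x+1)^{-2s}\,\psi\Bigl(\frac x{x+1}\Bigr)\qquad(x>0).\tag{0.2}$$
They called these solutions *period functions*, and arbitrary solutions *periodlike*. For $s$ in
$$\mathcal S=\mathbb C\smallsetminus\{\tfrac12,0,-\tfrac12,-1,\dots\}$$
they showed that every smooth periodlike function has expansions
$$\begin{aligned}\psi(x)&\sim Q_\infty(x)+Cx^{1-2s}+c_0x^{-2s}+c_1x^{-2s-1}+\cdots,\\ x^{-2s}\psi(1/x)&\sim Q_0(x)+Cx^{1-2s}+c_0'x^{-2s}+c_1'x^{-2s-1}+\cdots\end{aligned}\tag{0.3}$$
as $x\to\infty$. Here $Q_0$ and $Q_\infty$ are smooth of period 1, and $C=\psi(1)/(2s-1)$. The period functions are those with $Q_0=Q_\infty=C=0$.

Chapter III of [8] leaves open which data $(Q_0,Q_\infty,C)$ occur when $\Re(s)<1$, both for smooth and for analytic solutions. For $\Re(s)>1$ solutions are supplied there by a series of Poincaré type, whose analytic continuation is also left open. In this paper we will:

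(i) give a formula for all smooth periodlike functions;

(ii) determine the possible triples $(Q_0,Q_\infty,C)$, in both categories and for every $s\in\mathcal S$; and

(iii) continue the series, locate its poles, and show that every period function is one of its residues.

The answer to (ii) is simplest on the critical line. We write $\widehat Q(n)$ for Fourier coefficients.

**Theorem.** *Let $\Re(s)=\frac12$, $s\neq\frac12$, and let $Q_0,Q_\infty$ be real-analytic (resp. smooth) periodic functions. They are the periodic parts of a real-analytic (resp. smooth) solution of* (0.2) *if and only if*
$$\sum_{n\ne0}|n|^{1/2-s}A_n\bigl(\widehat Q_0(n)+\widehat Q_\infty(-n)\bigr)=0$$
*for every cusp form* (0.1). *The solution is unique up to the addition of a period function.*

Thus the cusp forms govern existence as well as uniqueness. This statement is contained in Theorem 1 (Chapter II) and its corollary. The theorem says that the cokernel of $\psi\mapsto(Q_0,Q_\infty,C)$ is dual to the whole space $\mathcal A_s$. In particular, this map is never onto, because the Eisenstein series always imposes one relation. Item (iii) is Theorem 2 (Chapter III).

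Several ingredients come from earlier work. Boundary distributions of eigenfunctions are studied in [7] and [8], and the transfer operator is Mayer's [9]. The one-sided sums and the cocycle viewpoint behind Chapter I come from Bruggeman, Lewis and Zagier [2]; see also [3]. It is already known from [2] that smoothness can replace analyticity in the description of period functions. Cohomology with principal series coefficients is related to automorphic forms in [4]. Automorphic forms appear as obstructions in other existence problems in [1] and [5], and as residues of Poincaré series in [10]. What is added here is the solution of the problems (i)–(iii) for the three-term equation.

These results settle the questions just quoted, but they fall short of the central problems about Maass forms. They say nothing on the conjecture that $\dim\mathcal M_s\le1$. The residues in (iii) are not closed formulas, since they involve an analytic continuation and the unknown value of $s$.

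## Chapter I. The obstructions via boundary distributions

In this chapter we find all continuous linear relations satisfied by the data $(Q_0,Q_\infty,C)$ of smooth periodlike functions.

Throughout, $s\in\mathcal S$ and $\sigma=\Re(s)$. For $r=\infty$ or $\omega$, we denote by $\mathcal P_r$ the smooth or real-analytic functions of period 1, and by $\mathrm{FE}_r$ the solutions of (0.2) of the same class. We put
$$\beta(\psi)=(Q_0,Q_\infty,C),\qquad R(x)=Q_\infty(x)+Q_0(-x).$$

### 1. Sums over translates

The formula
$$(f|\gamma)(x)=|cx+d|^{-2s}f\Bigl(\frac{ax+b}{cx+d}\Bigr),\qquad\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix},$$
defines a right action of $\Gamma$ on functions given outside a finite subset of $\mathbb R$. We extend it to the group ring. Let
$$Sx=-1/x,\qquad Tx=x+1,\qquad T'x=\frac x{x+1},\qquad U=TS.$$
Then $S^2=U^3=1$, $T=US$ and $T'=U^2S$, and $U$ sends $\infty\mapsto1\mapsto0\mapsto\infty$. Equation (0.2) reads $\psi|(1-T-T')=0$.

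Let $\mathcal V$ be the space of $\varphi\in C^\infty(\mathbb R)$ for which $\varphi|S$ extends smoothly to 0. It is stable under $\Gamma$. Multiplication by $(1+x^2)^s$ identifies it with $C^\infty(\mathbb P^1(\mathbb R))$, and we give it the corresponding topology. The functional
$$\varphi[\infty]=\lim_{|x|\to\infty}|x|^{2s}\varphi(x)$$
is continuous and $T$-invariant.

Call a function *regular* at $+\infty$ (or at $-\infty$) if it has there an asymptotic expansion $|x|^{-2s}\sum_{m\ge-1}c_mx^{-m}$. Translation preserves regularity and the coefficient $c_{-1}$.

**Lemma.** *A periodic function $Q$ which is regular at $+\infty$ or at $-\infty$ is zero.*

*Proof.* It suffices to treat $+\infty$. If $Q\neq0$, then $Q$ does not tend to 0. Its expansion therefore has a first nonzero term $cx^\lambda$, with $\Re(\lambda)\ge0$. Since $s\in\mathcal S$, we have $\lambda\ne0$. Then $Q(n)=cn^\lambda(1+o(1))$ cannot be independent of the integer $n$. ∎

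In particular the periodic functions in (0.3) are unique.

Let $F$ be smooth to the right of 0, including at 0. Choose an integer $M\ge0$ with $M+2\sigma>1$, and let $F_M$ be $F$ minus its Taylor terms of degree less than $M$. For large $x$ we define
$$\sum_{n\ge0}{}^{\!*}\ \frac{F\bigl(\frac1{x+n}\bigr)}{(x+n)^{2s}}=\sum_{m<M}\frac{F^{(m)}(0)}{m!}\,\zeta(2s+m,x)+\sum_{n\ge0}\frac{F_M\bigl(\frac1{x+n}\bigr)}{(x+n)^{2s}}.\tag{1.1}$$
The Hurwitz zeta values are finite because $s\in\mathcal S$. The expression is smooth in $x$ and independent of $M$. Replacing $x$ by $x+1$ removes the term $n=0$. Taking $M$ large and using the Euler–Maclaurin expansion of $\zeta(\cdot,x)$, we see that (1.1) is regular at $+\infty$, with $c_{-1}=F(0)/(2s-1)$.

For $\varphi\in\mathcal V$ this gives a meaning to
$$\Sigma^+\varphi(x)=\sum_{n\ge0}{}^{\!*}\,\varphi(x+n),\qquad\Sigma^-\varphi(x)=\sum_{n\ge1}{}^{\!*}\,\varphi(x-n).$$
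These are defined for all real $x$, by splitting off finitely many terms. They are smooth, $\Sigma^\pm\varphi$ is regular at $\pm\infty$, and
$$(\Sigma^\pm\varphi)|(1-T)=\pm\varphi.$$
By the lemma these properties determine $\Sigma^\pm\varphi$, so $\Sigma^\pm$ commutes with $T$. It follows that
$$\Pi=\Sigma^++\Sigma^-:\mathcal V\to\mathcal P_\infty$$
satisfies $\Pi(\varphi|T)=\Pi\varphi$. Formula (1.1) shows that $\Pi$ is continuous.

### 2. A formula for all smooth periodlike functions

**Proposition 1.** *Let $Q\in\mathcal P_\infty$, let $k\in\mathcal V$ satisfy $k|S=-k$, and put $g=Q+\Sigma^+k$. Then*
$$\psi(x)=g(x+1)-x^{-2s}g(-1/x)\tag{1.2}$$
*belongs to $\mathrm{FE}_\infty$, and its data are given by*
$$Q_\infty=Q,\qquad R=-\Pi k,\qquad(2s-1)C=k[\infty].\tag{1.3}$$
*Every element of $\mathrm{FE}_\infty$ is obtained in this way.*

*Proof.* Put $\Psi=g|T-g|S$ on $\mathbb R\smallsetminus\{0\}$. Since $g|T=g-k$, we have $\Psi=g|(1-S)-k$, and so $\Psi|S=-\Psi$. Consequently
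$$\Psi=-\Psi|S=g|(1-U),$$
which gives $\Psi|(1+U+U^2)=0$. For any $\Psi$ with $\Psi|S=-\Psi$ we have
$$\Psi|(1+U+U^2)S=-\Psi|(1-T-T').\tag{1.4}$$
Hence $\psi$ is periodlike.

As $x\to+\infty$, the second term of (1.2) is regular with $c_{-1}=0$. This gives the values of $Q_\infty$ and $C$. Also
$$x^{-2s}\psi(1/x)=x^{-2s}g(1+1/x)-g(-x),\qquad g=Q+\Pi k-\Sigma^-k.$$
Therefore $Q_0(x)=-Q(-x)-\Pi k(-x)$, which proves (1.3).

Conversely, let $\psi\in\mathrm{FE}_\infty$. Extend it to a function $\Psi$ on $\mathbb R\smallsetminus\{0\}$ with $\Psi|S=-\Psi$. By (1.4), the function $\Psi|(1+U+U^2)$ vanishes on $(-\infty,0)$. It is $U$-invariant, and $U$ permutes the three intervals of $\mathbb R\smallsetminus\{0,1\}$ cyclically. So it vanishes on all three.

Choose a smooth $\eta\ge0$ on $\mathbb P^1(\mathbb R)$ whose zero set consists of two short closed intervals centered at 0 and 1. Put
$$\rho=\frac{\eta}{\eta+\eta\circ U+\eta\circ U^2}.$$
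Then $\rho+\rho\circ U+\rho\circ U^2=1$. Moreover $\rho$ vanishes near 0 and 1, and equals 1 near $\infty$. Define
$$g=\rho\,\Psi-(\rho\circ U)\,(\Psi|U^2).$$
The only finite singularity of $\Psi$ is at 0, near which $\rho$ vanishes. The only finite singularity of $\Psi|U^2$ is at 1, near which $\rho\circ U$ vanishes. Thus $g\in C^\infty(\mathbb R)$, and $g=\Psi$ near $\infty$. Furthermore,
$$g|(1-U)=\rho\Psi-(\rho\circ U)(\Psi|U+\Psi|U^2)+(\rho\circ U^2)\Psi=\Psi.$$
It follows that $\Psi=-\Psi|S=g|T-g|S$.

Now set $k=g|(1-T)$. This function is smooth on $\mathbb R$. Near $\infty$ it equals $\Psi|T'$, by (1.4). Since $T'\infty=1$ and $\Psi$ is smooth at 1, we get $k\in\mathcal V$. From $k=g|(1-S)-\Psi$ we get $k|S=-k$. Finally, $g-\Sigma^+k$ is smooth and periodic. ∎

### 3. Invariant functionals and wave forms

For a periodic distribution $D$ and $Q\in\mathcal P_\infty$, write $\langle D,Q\rangle=\int_0^1DQ$. Given also $a\in\mathbb C$, put
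$$B_{D,a}(\varphi)=\langle D,\Pi\varphi\rangle+a\,\varphi[\infty].$$
This is a continuous $T$-invariant functional on $\mathcal V$.

A wave form (0.1) is $O(y^N+y^{-N})$ for some $N$, by its invariance. Computing the $n$th Fourier coefficient at a height proportional to $1/|n|$ shows that the $A_n$ grow polynomially. We may therefore put $a_u=a$ and
$$D_u(t)=\frac{\Gamma(s)}{\sqrt\pi\,\Gamma(s-\frac12)}\,b+\frac{\Gamma(s)}{2\pi^s}\sum_{n\ne0}|n|^{1/2-s}A_ne^{2\pi int}.\tag{1.5}$$
The gamma factors are finite and nonzero for $s\in\mathcal S$, so $(D_u,a_u)$ determines $u$. The next lemma is a form of the boundary correspondence of [7]. We include its proof to fix the constants.

**Lemma.** *The functional $B_{D,a}$ is $S$-invariant if and only if $(D,a)=(D_u,a_u)$ for some $u\in\mathcal A_s$.*

*Proof.* For $z=x+iy$ let $\varphi_z(t)=y^s|z-t|^{-2s}$. Then $\varphi_z\in\mathcal V$, $\varphi_z[\infty]=y^s$, and $\varphi_{\gamma z}|\gamma=\varphi_z$. Moreover,
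$$\int_0^1\Pi\varphi_z(t)\,e^{2\pi int}dt=\begin{cases}\dfrac{2\pi^s}{\Gamma(s)}|n|^{s-1/2}\sqrt y\,K_{s-1/2}(2\pi|n|y)\,e^{2\pi inx}&(n\ne0),\\[2mm]\dfrac{\sqrt\pi\,\Gamma(s-\frac12)}{\Gamma(s)}\,y^{1-s}&(n=0).\end{cases}$$
For $\sigma>\frac12$ this is the classical Fourier transform of $\varphi_z$. It extends to $\mathcal S$ because, by (1.1), both sides are holomorphic in $s$.

Hence $u(z)=B_{D,a}(\varphi_z)$ is the series (0.1) whose coefficients are related to $D$ by (1.5). If $B_{D,a}$ is $S$-invariant, it is $\Gamma$-invariant, and so $u\in\mathcal A_s$.

Conversely, if $u\in\mathcal A_s$, then $B_{D,a}(\varphi|S)=B_{D,a}(\varphi)$ for every $\varphi=\varphi_z$. It remains to show that these functions span a dense subspace of $\mathcal V$. In the coordinates $\xi=\frac{t-i}{t+i}$ and $w=\frac{z-i}{z+i}$, we have
$$(1+t^2)^s\varphi_z(t)=(1-|w|^2)^s(1-w\bar\xi)^{-s}(1-\bar w\xi)^{-s}.$$
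Suppose a distribution on the circle annihilates all of them. Drop the first factor, and differentiate $n$ times in $w$ or in $\bar w$ at $w=0$. The distribution then annihilates $s(s+1)\cdots(s+n-1)\,\xi^{\mp n}$ for all $n\ge0$, so it is zero. ∎

**Proposition 2.** *The continuous linear functionals on $\mathcal P_\infty\oplus\mathcal P_\infty\oplus\mathbb C$ which vanish on $\beta(\mathrm{FE}_\infty)$ are exactly the functionals*
$$\Lambda_u(Q_0,Q_\infty,C)=\langle D_u,R\rangle-(2s-1)\,a_uC\qquad(u\in\mathcal A_s).\tag{1.6}$$
*The map $u\mapsto\Lambda_u$ is injective.*

*Proof.* Taking $k=0$ in Proposition 1 gives every triple with $R=0$ and $C=0$. A functional vanishing on these triples has the form $\langle D,R\rangle-(2s-1)aC$ for a unique pair $(D,a)$. By (1.3), its value on the data of the general solution (1.2) is $-B_{D,a}(k)$. The admissible $k$ are exactly the functions $\varphi|(1-S)$ with $\varphi\in\mathcal V$. So the functional vanishes on $\beta(\mathrm{FE}_\infty)$ if and only if $B_{D,a}$ is $S$-invariant, and the lemma applies. ∎

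## Chapter II. Existence via the transfer operator

Proposition 2 describes only the closure of the image of $\beta$, and only for smooth functions. In this chapter we show that the image is closed, compute the index of $\beta$, and prove that analytic data have analytic solutions.

### 1. Reduction to the unit interval

We recall from [8, Ch. I, §3] that $\psi\mapsto\psi^\tau$, where $\psi^\tau(x)=x^{-2s}\psi(1/x)$, is an involution of $\mathrm{FE}_r$. Its eigenspace $\mathrm{FE}_r^\varepsilon$, for $\varepsilon=\pm1$, consists of the solutions of
$$\psi(x)=\psi(x+1)+\varepsilon x^{-2s}\psi(1+1/x).\tag{2.1}$$
For $h\in C^\infty[0,1]$ define Mayer's operator by
$$Lh(x)=L_sh(x)=\sum_{n\ge1}{}^{\!*}\,(x+n)^{-2s}h\Bigl(\frac1{x+n}\Bigr).$$
The function $Lh$ is smooth on all of $[0,\infty)$, and analytic there if $h$ is analytic on $[0,1]$. It is regular at $+\infty$ and satisfies
$$Lh(x)-Lh(x+1)=(x+1)^{-2s}h\Bigl(\frac1{x+1}\Bigr).\tag{2.2}$$

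**Proposition 3.** *The map $\psi\mapsto h$, $h(x)=\psi(1+x)$, is a bijection from $\mathrm{FE}_r^\varepsilon$ onto the space of $h\in C^r[0,1]$ for which $(1-\varepsilon L)h$ is the restriction of some $Q\in\mathcal P_r$. This $Q$ is the function $Q_\infty$ of $\psi$.*

*Proof.* If $\psi$ satisfies (2.1), then $\psi(1+x)-\varepsilon Lh(x)$ is periodic on $[0,\infty)$, by (2.2). It is of class $C^r$, and it equals $Q_\infty$ because $Lh$ is regular.

Conversely, given $h$ and $Q$, put
$$H=Q+\varepsilon Lh\ \text{ on }[0,\infty),\qquad\psi(x)=H(x)+\varepsilon x^{-2s}H(1/x).\tag{2.3}$$
Then $H=h$ on $[0,1]$, and $\psi$ is of class $C^r$ on $(0,\infty)$. By (2.2) we have $\psi(x+1)=H(x)$ for $x\geq0$. The definition of $\psi$ now becomes (2.1). The two constructions are mutually inverse. ∎

### 2. Index and regularity

Fix $M$ as in (1.1). Fix also an integer $p>M$ so large that
$$\sum_{m,n\ge1}(mn+1)^{-2\sigma-2p}<1.\tag{2.4}$$
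Let $\mathbb D=\{|z-1|<\frac32\}$, and let $\mathbf V$ be the space of functions holomorphic on $\mathbb D$ and continuous on its closure. Let $\Omega_\delta$ be the $\delta$-neighborhood of $[0,1]$ for the Poincaré metric of $\mathbb D$.

**Proposition 4.** *Let $X$ be one of the Banach spaces $C^q[0,1]$ with $q\ge p$, $H^\infty(\Omega_\delta)$ with $\delta>0$, or $\mathbf V$. Then $1-\varepsilon L$ is a Fredholm operator of index 0 on $X$. If $h\in C^p[0,1]$ and $(1-\varepsilon L)h\in X$, then $h\in X$.*

*Proof.* First let $X=C^q[0,1]$. The $i$th derivative of $(x+n)^{-2s}h_M(\frac1{x+n})$ is a linear combination of the terms
$$(x+n)^{-2s-i-j}\,h_M^{(j)}\Bigl(\frac1{x+n}\Bigr),\qquad0\le j\le i.$$
The coefficients are independent of $n$, and that of the term $j=i$ is $(-1)^i$. For $j<q$ each term is $O(n^{-2\sigma-M}\|h\|_{C^{q-1}})$. Hence $L$ is bounded on $C^q$, and
$$(Lh)^{(q)}=(-1)^qL_{s+q}\bigl(h^{(q)}\bigr)+Kh,\qquad\|Kh\|_{C^0}\ll\|h\|_{C^{q-1}}.$$
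Here $K:C^q\to C^0$ is compact. Identify $C^q$ with $\mathbb C^q\oplus C^0$, using the first $q$ Taylor coefficients at 0 and the $q$th derivative. Then $L$ differs from $0\oplus(-1)^qL_{s+q}$ by a compact operator.

The weights occurring in $L_{s+q}^2$ are $(m(x+n)+1)^{-2s-2q}$. By (2.4), this operator has norm less than 1 on $C^0$. Thus $1-\varepsilon L$ is the sum of an invertible operator and a compact one.

Now consider the spaces of holomorphic functions. Each map $z\mapsto1/(z+n)$ preserves $[0,1]$ and sends $\mathbb D$ into $\{|z-1|<1\}$. It therefore contracts the Poincaré metric of $\mathbb D$ by a factor at most $\frac23$, and sends $\Omega_\delta$ into $\Omega_{2\delta/3}$. By (1.1), the norm of $Lh$ is bounded by a multiple of the supremum of $|h|$ on a relatively compact subdomain. So $L$ is compact, by Montel's theorem.

For the last assertion put $Y=C^p[0,1]$ and $A=1-\varepsilon L$. The space $X$ contains the polynomials, so it is dense in $Y$. Hence the map of finite-dimensional spaces $X/AX\to Y/AY$ is onto. Therefore
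$$\dim\ker(A|Y)=\dim Y/AY\le\dim X/AX=\dim\ker(A|X)\le\dim\ker(A|Y).$$
Equality holds throughout. The two kernels thus coincide, and $X\cap AY=AX$. Together these facts give the assertion. ∎

The periodic functions have infinite codimension in $C^\infty[0,1]$, so we must check that they detect the whole cokernel.

**Lemma.** *A continuous functional $\ell$ on $C^p[0,1]$ which satisfies $\ell\circ L=\varepsilon\ell$ and vanishes on all trigonometric polynomials is zero.*

*Proof.* By continuity $\ell$ vanishes on $\mathcal P_\infty$. It is therefore supported on $\{0,1\}$. Since periodic functions can have any finite jet at 0, it is given on smooth functions by a finite sum
$$\ell(h)=\sum_j\alpha_j\bigl(h^{(j)}(0)-h^{(j)}(1)\bigr).$$
By (2.2), $\ell(Lh)$ depends only on the derivatives of $h$ at 1. The same then holds for $\ell(h)$, so every $\alpha_j$ is zero. ∎

### 3. The duality theorem

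We use two known facts.

(A) Sending a cusp form to its period function is an injective linear map from $\mathcal M_s$ to the kernel of $\beta$ in $\mathrm{FE}_\omega$ ([8], Theorem 1 and equation (1.8)). The space $\mathcal M_s$ is zero unless $\Re(s)=\frac12$.

(B) We have $\mathcal A_s=\mathcal M_s\oplus\mathbb CE_s$, where $E_s$ is the Eisenstein series, replaced by the constant 1 when $s=1$ (see [6] and [8, Ch. IV, §1]). For $s\ne1$, in the normalization of [8], its Fourier expansion gives
$$a_{E_s}=\zeta(2s),\qquad D_{E_s}(t)=\zeta(2s-1)+\sum_{n\ne0}\sigma_{1-2s}(|n|)\,e^{2\pi int},\tag{2.5}$$
where $\sigma_\nu(n)=\sum_{d|n}d^\nu$.

**Theorem 1.** *For $s\in\mathcal S$ and $r=\infty$ or $\omega$, the sequence*
$$0\longrightarrow\mathcal M_s\longrightarrow\mathrm{FE}_r\overset\beta\longrightarrow\mathcal P_r\oplus\mathcal P_r\oplus\mathbb C\overset\Lambda\longrightarrow\mathcal A_s^*\longrightarrow0$$
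*is exact, where $\Lambda$ is defined by* (1.6).

*Proof.* Write $\psi=\psi_++\psi_-$ with $\psi_\pm=\frac12(\psi\pm\psi^\tau)$. The periodic part of $\psi_\pm$ at infinity is $Q_\pm=\frac12(Q_\infty\pm Q_0)$. Also $(2s-1)C=\psi(1)=\psi_+(1)$. We use $(Q_+,Q_-,(2s-1)C)$ as coordinates on $W_r=\mathcal P_r\oplus\mathcal P_r\oplus\mathbb C$.

Let $Y=C^p[0,1]$ and consider
$$\widetilde\beta:Y\oplus Y\to Y\oplus Y\oplus\mathbb C,\qquad(h_+,h_-)\mapsto\bigl((1-L)h_+,\ (1+L)h_-,\ h_+(0)\bigr).$$
This operator is Fredholm of index $-1$. Every element of $\mathcal P_\infty$ lies in all the spaces $C^q$, and every element of $\mathcal P_\omega$ lies in some $H^\infty(\Omega_\delta)$. Propositions 3 and 4 therefore identify $\mathrm{FE}_r$ with $\widetilde\beta^{-1}(W_r)$, and $\beta$ with the restriction of $\widetilde\beta$. Consequently
$$\ker\beta\cong\ker\widetilde\beta,\qquad\beta(\mathrm{FE}_r)=W_r\cap\operatorname{Im}\widetilde\beta.$$

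Let $N$ be the annihilator of the closed subspace $\operatorname{Im}\widetilde\beta$. Then $\dim N=\dim\ker\beta+1$, and $\beta(\mathrm{FE}_r)$ is the common kernel of $N$ in $W_r$. Note that $N$ is the same for both values of $r$.

Restriction to $W_r$ is injective on $N$. Indeed, suppose $(\ell_+,\ell_-,c)\in N$ vanishes on $W_r$. Then $c=0$, so $\ell_\pm\circ L=\pm\ell_\pm$. The lemma of §2 gives $\ell_\pm=0$.

A linear functional which vanishes on the common kernel of finitely many others is a linear combination of them. So the restriction of $N$ to $W_\infty$ is the full annihilator of $\beta(\mathrm{FE}_\infty)$. By Proposition 2, it is the space of the $\Lambda_u$. This proves exactness at $W_r$ for both values of $r$. The injectivity just established shows that $\Lambda$ is onto.

Finally, by (B),
$$\dim\ker\beta=\dim N-1=\dim\mathcal A_s-1=\dim\mathcal M_s.$$
Together with (A), this proves exactness at the remaining places. ∎

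*Remarks.* 1. For $s\ne1$, the Eisenstein series imposes on every smooth periodlike function the relation
$$\zeta(2s)\,\psi(1)=\zeta(2s-1)\widehat R(0)+\sum_{n\ne0}\sigma_{1-2s}(|n|)\,\widehat R(n).$$
As a check, the function $\psi_s^+$ of [8] has $R=\zeta(2s)$ and $\psi_s^+(1)=\zeta(2s-1)$.

2. If $Q_0$ and $Q_\infty$ are entire, then Proposition 4 gives $h_\pm\in\mathbf V$. By (2.3), $\psi$ is then holomorphic in the right half-plane. A holomorphic periodlike function on a sector around the positive axis extends to $\mathbb C\smallsetminus(-\infty,0]$, by [8, Ch. III, §4]. So $\psi$ is holomorphic in the whole cut plane.

## Chapter III. Complements

We now leave the constant $C$ free, and then study the dependence of the solution on $s$.

### 1. The periodic parts alone, and the zeros of the zeta function

Let $\mathcal A_s^0=\{u\in\mathcal A_s:a_u=0\}$. By (B), this space is $\mathcal A_s$ if $s=1$ or $\zeta(2s)=0$, and is $\mathcal M_s$ otherwise. It is therefore nonzero exactly on the set
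$$\mathcal E=\{s:\mathcal M_s\ne0\}\ \cup\ \{s\in\mathcal S:\zeta(2s)=0\}\ \cup\ \{1\}.$$

**Corollary.** *A pair $(Q_0,Q_\infty)\in\mathcal P_r\oplus\mathcal P_r$ comes from an element of $\mathrm{FE}_r$ if and only if $\langle D_u,R\rangle=0$ for all $u\in\mathcal A_s^0$. The kernel and the cokernel of $\psi\mapsto(Q_0,Q_\infty)$ both have dimension $\dim\mathcal A_s^0$. In particular, this map is bijective for $s\in\mathcal S\smallsetminus\mathcal E$, and is neither injective nor surjective for $s\in\mathcal E$.*

*Proof.* By Theorem 1, the pair occurs if and only if the functional $u\mapsto\langle D_u,R\rangle$ on $\mathcal A_s$ is a multiple of $u\mapsto a_u$. This means that it vanishes on $\mathcal A_s^0$. The conditions are independent, because $u\mapsto D_u$ is injective on $\mathcal A_s^0$. Finally, the map is $\beta$, of index $-1$, followed by a projection of index 1. So it has index 0. ∎

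On the line $\Re(s)=\frac12$ we have $\zeta(2s)\ne0$, and hence $\mathcal A_s^0=\mathcal M_s$. The kernel then consists of the period functions, by comparison of dimensions. Writing out $\langle D_u,R\rangle$ by (1.5) gives the theorem of the introduction.

### 2. Period functions as residues

For $Q\in\mathcal P_\infty$ and $\sigma>1$, consider the series
$$\Phi_s[Q](x)=\tfrac12Q(x)+\tfrac12x^{-2s}Q(-1/x)+\sum_{\substack{c,d>0\\(c,d)=1}}(cx+d)^{-2s}\,Q\Bigl(\frac{ax+b}{cx+d}\Bigr),$$
where $a,b$ are any integers with $ad-bc=1$. It converges locally uniformly with all its derivatives. It is periodlike, with
$$Q_\infty(x)=\tfrac12Q(x),\qquad Q_0(x)=\tfrac12Q(-x)$$
([8], Example 4 in Ch. III, §§1 and 3). Thus its function $R$ is $Q$.

**Theorem 2.** (a) *The series $\Phi_s[Q]$ continues meromorphically to $\mathcal S$ and is holomorphic outside $\mathcal E$. It has a pole at $s_0\in\mathcal E$ whenever $\langle D_u,Q\rangle\ne0$ for some $u\in\mathcal A^0_{s_0}$. Each point of $\mathcal E$ is a pole for some trigonometric polynomial $Q$.*

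(b) *Suppose $\mathcal M_{s_0}\ne0$, and let $Q$ be a trigonometric polynomial. Then the pole at $s_0$ is at most simple, and its residue is the period function of a cusp form. The period function of every $u\in\mathcal M_{s_0}$ is such a residue.*

*Proof.* (a) Split $Q$ into its even and odd parts. If $Q(-x)=\varepsilon Q(x)$, then $\Phi_s[Q]\in\mathrm{FE}^\varepsilon_\infty$. Indeed, its component in $\mathrm{FE}^{-\varepsilon}_\infty$ has zero periodic parts, and so vanishes by the corollary. Proposition 3 now gives
$$\Phi_s[Q](1+x)=\tfrac12(1-\varepsilon L_s)^{-1}Q(x)\qquad(0\le x\le1,\ \sigma>1).\tag{3.1}$$

Given a real number $\sigma_0$, we can choose $M$ and $p$ to work for all $\sigma>\sigma_0$. On the connected set $\mathcal S\cap\{\sigma>\sigma_0\}$, the operators $1-\varepsilon L_s$ then form a holomorphic family of Fredholm operators of index 0 on $C^p[0,1]$. By the corollary and Propositions 3 and 4, they are invertible outside $\mathcal E$. The analytic Fredholm theorem continues (3.1) meromorphically, and (2.3) extends the result to all $x>0$.

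If $\Phi_s[Q]$ is holomorphic at $s_0$, then so are its two components. The equations of Proposition 3 persist at $s_0$, so the value there is periodlike with $R=Q$. The corollary then forces $\langle D_u,Q\rangle=0$ for all $u\in\mathcal A^0_{s_0}$. For nonzero $u\in\mathcal A^0_{s_0}$ some Fourier coefficient of $D_u$ is nonzero, which gives the last assertion.

(b) We work in $\mathbf V$, which contains $Q$. Put $d_\varepsilon=\dim\ker(1-\varepsilon L_{s_0})$. By §1 and Propositions 3 and 4, these two kernels together correspond to the period functions. Hence $d_++d_-=\dim\mathcal M_{s_0}$.

Mayer's theorem [9] states that $L_s$ is nuclear of order zero on $\mathbf V$, and that
$$\det(1-L_s)\det(1+L_s)=Z(s),$$
the Selberg zeta function of $\Gamma$. By the trace formula, $Z(s)$ vanishes at $s_0$ to order exactly $\dim\mathcal M_{s_0}$ (see [6, Ch. 10]).

Choose closed complements to the kernel and to the image of $1-\varepsilon L_{s_0}$. Near $s_0$, the block of $1-\varepsilon L_s$ from the first complement to the image is invertible. Its Schur complement is a holomorphic $d_\varepsilon\times d_\varepsilon$ matrix $F_\varepsilon(s)$ with $F_\varepsilon(s_0)=0$. The determinants of $F_\varepsilon(s)$ and of $1-\varepsilon L_s$ vanish at $s_0$ to the same order, which is at least $d_\varepsilon$.

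The two orders add up to $d_++d_-$, so each equals $d_\varepsilon$. Therefore $F_\varepsilon'(s_0)$ is invertible. It follows that $(1-\varepsilon L_s)^{-1}$ has at most a simple pole at $s_0$, and that its residue induces an isomorphism
$$\operatorname{coker}(1-\varepsilon L_{s_0})\ \overset\sim\longrightarrow\ \ker(1-\varepsilon L_{s_0}).$$
By (3.1) and (2.3), the residue of $\Phi_s[Q]$ is a period function.

It remains to show that the trigonometric polynomials of parity $\varepsilon$ map onto this cokernel. The proof of Proposition 4 shows that the cokernels on $\mathbf V$ and on $C^p[0,1]$ agree. By the lemma of Chapter II, §2, the space of all trigonometric polynomials maps onto it.

Those of parity $-\varepsilon$ map to zero. Indeed, if $P(-x)=-\varepsilon P(x)$, then $P(x)-x^{-2s_0}P(-1/x)$ is the solution (1.2) with $k=0$. It lies in $\mathrm{FE}_\omega^\varepsilon$ and has $Q_\infty=P$. So $P$ lies in the image of $1-\varepsilon L_{s_0}$, by Proposition 3. ∎

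*Remark.* Suppose $\mathcal M_{s_0}$ is spanned by a single form $u$. Then $u$ is a Hecke eigenform and is even or odd, so $A_{\pm1}\ne0$. By (a) and (b), its period function is a nonzero multiple of
$$\operatorname*{Res}_{s=s_0}\ \sum_{\substack{c,d>0\\(c,d)=1}}(cx+d)^{-2s}\exp\Bigl(2\pi i\,\frac{ax+b}{cx+d}\Bigr).$$
If the cuspidal spectrum is simple, this one series therefore produces the period functions of all Maass cusp forms on $\Gamma$.
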